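\documentclass[12pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Sp}{\mathbb S}

\begin{document}

\title{Kirby diagrams and 5-colored graphs:\\ a proof by regular neighbourhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Casali and Cristofori associated a 5-colored graph to a Kirby diagram and proved that it represents the corresponding compact PL 4-manifold. We give a self-contained proof of their theorem that uses neither dipole moves nor graphs with boundary. It rests on one observation: under a simple hypothesis, permuting a few edges of one color attaches a ball to the represented manifold. We also recover their upper bounds for regular genus and gem-complexity, and sharpen two of them.
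\end{abstract}

\section{Introduction}

Kirby diagrams describe 4-manifolds through their handles. Edge-colored graphs, or \emph{gems}, describe them through triangulations, and lead to two PL invariants, the \emph{regular genus} $\mathcal G$ and the \emph{gem-complexity} $k$. The two languages were first related by Lins \cite{Li} in dimension three and by Casali \cite{C00,C04} in dimension four. Casali and Cristofori \cite{CC} then found a much more economical translation, which Burke has implemented \cite{Bu}.

Let $(L^{(m)},d)$ be a connected Kirby diagram with $s$ crossings and components $L_1,\dots,L_l$, the first $m\ge0$ of which are dotted. Let $M^4(L^{(m)},d)$ be the 4-manifold it describes. For $m=0$ we write $(L,c)$ and $M^4(L,c)$. The dotted components are drawn as disjoint circles, and along each of them the overcrossings are consecutive. If $L_j$ has framing $c_j$ and writhe $w_j$, put $\bar t_j=|c_j-w_j|$ when $c_j\ne w_j$, and $\bar t_j=2$ otherwise.

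The main theorem of \cite{CC} (Theorem 12 there, and Theorem 7(i) for $m=0$) concerns a 5-colored graph of order $8s+4\sum_{j>m}\bar t_j$ drawn over the diagram. It states that \emph{this graph is a gem of $M^4(L^{(m)},d)$ of regular genus at most $s+(l-m)+u+1$}, where $u$ counts certain undercrossings.

The original proof, also outlined in the survey \cite{CCs}, transforms the graph by sequences of dipole moves into the graphs with boundary of \cite{C00}. It takes from \cite{C00,C04} the identification of the boundary, of the 2-handles and of their framings. It also uses the capping-off theorem of \cite{FG85} and the theory of $\rho$-pairs \cite{BG}.

We prove the theorem (Theorems \ref{framed} and \ref{main} below) without any of these results. The boundary is identified by viewing the graph as a Heegaard diagram. All handles, of index two and three alike, come from one lemma on regular neighbourhoods (Lemma \ref{ball}). The proof also brings out a condition on the choices made in the construction, not stated in \cite{CC}. It costs no generality, because the graph represents no manifold when it fails (Remark \ref{sharp}).

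The estimates of \cite[Theorems 1 and 2]{CC} follow in a slightly stronger form.

\begin{thm}\label{bound1}
Let $(L,c)$ be a framed link with $l$ components and bridge number $b$. Let $m_\alpha$ be the number of regions of either color in a chess-board coloration of a connected diagram of $L$. Then
$$\mathcal G(M^4(L,c))\le b+l\le m_\alpha+l.$$
\end{thm}

\begin{thm}\label{bound2}
Suppose that $s\ge1$, and let $\bar s$ be the number of undercrossings of the framed components. Then
$$\mathcal G(M^4(L^{(m)},d))\le s+\bar s+(l-m)+1,\qquad
k(M^4(L^{(m)},d))\le 2s+2\bar s+2m-l+2\sum_{j>m}\bar t_j .$$
\end{thm}

For $m=0$ we have $\bar s=s$, and the last bound is that of \cite{CC}. For $m\ge1$ it is smaller by $l-1$.

Several ideas are borrowed. The graphs, and the plan of first exchanging three edges on each framed component, come from \cite{C00,CC}. Quadricolors and the switching of two edges are due to Lins \cite{Li}, and the relation between switchings and 3-handles is noted in \cite{CC,CCs}. Lemma \ref{heegaard} uses the familiar Heegaard diagram of a link projection (see e.g.\ \cite{OS}). The collapse in Proposition \ref{switch} is modelled on the one used for gem-induced trisections \cite{CCt}.

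\section{Colored graphs and PL manifolds}\label{prelim}

We work in the PL category, and refer to \cite{RS} for regular neighbourhoods and to \cite{FGG} for colored graphs. Manifolds are orientable and, accordingly, graphs are bipartite.

An \emph{$(n+1)$-colored graph} $\G$ is a multigraph in which every vertex meets exactly one edge of each of $n+1$ colors. Take an $n$-simplex for each vertex, label its corners by the colors, and for each $c$-edge glue the two facets opposite to $c$. This gives a complex $K(\G)$ with polyhedron $|\G|$. We write $z_c$ for the barycentric coordinate of label $c$.

For a set $J$ of colors, the \emph{$J$-residues} are the components of the subgraph with colors in $J$. They correspond to the simplices labeled by the complement of $J$, and they represent the links of these simplices. We write $\hat c$ for the complement of $\{c\}$, $\G_{\hat c}$ for the corresponding subgraph, and $g_{ij}$ for the number of $\{i,j\}$-cycles. A residue with three colors and $2q$ vertices represents a surface, whose Euler characteristic is the number of its bicolored cycles minus $q$.

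A graph $\G$ is a \emph{gem} of a compact manifold $M$, with empty or connected boundary, if $|\G|$ is $M$ with its boundary coned off. As in \cite{CC}, a manifold bounded by a sphere is thus not distinguished from the associated closed one. For a connected 5-colored graph of order $2p$, define $\rho(\G)$ by
\begin{equation}\label{genus}
2-2\rho(\G)=g_{01}+g_{02}+g_{23}+g_{34}+g_{14}-3p .
\end{equation}
The regular genus of $\G$ is the least value of $\rho$ under renamings of the colors. The invariants $\mathcal G(M)$ and $k(M)$ are the minima of the regular genus and of $p-1$ over all gems of $M$.

\medskip\noindent\textbf{Heegaard diagrams.}
Let $\La$ have colors $0,1,2,3$. The surface $F(\La)=\{z_1+z_2=1/2\}$ meets each tetrahedron in a square. We draw $\La$ on it through the centres of the squares and the midpoints of their sides. The genus of $F(\La)$ is an upper bound for the regular genus of $\La$.

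Conversely, let $\La$ be drawn on a Heegaard surface $\Sigma$ of a closed 3-manifold $M$. We call it a \emph{Heegaard diagram} of $M$ if:
\begin{itemize}
\item its faces are discs, bounded by the $\{0,1\}$-, $\{0,2\}$-, $\{1,3\}$- and $\{2,3\}$-cycles;
\item the $\{1,2\}$-cycles bound disjoint discs that cut one handlebody into balls, and the $\{0,3\}$-cycles do the same for the other.
\end{itemize}
These cells form the decomposition dual to $K(\La)$. Hence $(M,\Sigma,\La)\cong(|\La|,F(\La),\La)$.

\medskip\noindent\textbf{Cobordisms.}
If $1$ and $4$ are among the colors of $\G$, put
$$X(\G)=\{z_1\le 2/3,\ z_4\le 2/3\}\subset|\G| .$$
Call a 5-colored graph \emph{good} if $|\G_{\hat4}|$ is a closed 3-manifold and all $\hat0$-, $\hat2$- and $\hat3$-residues represent $\Sp^3$. Then all residues with three colors are spheres, and $X(\G)$ is a 4-manifold with boundary $|\G_{\hat4}|\sqcup|\G_{\hat1}|$.

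The \emph{double} of a gem $\La$ of a closed 3-manifold is obtained by adding a 4-edge parallel to each 1-edge. Bisecting the 1-simplices labeled $\{1,4\}$ turns its complex into the suspension of $K(\La)$. So the double is good, and its $X$ is $|\La|\times I$. By \eqref{genus}, its $\rho$ is the genus of $F(\La)$.

\section{From framed links to gems}\label{secframed}

Fix a connected diagram of $(L,c)$ in $\Sp^2$, with $s$ crossings. The framings are recorded by \emph{curls}, which we regard as signed points of the diagram. On each component, the writhe plus the sum of these signs equals the framing. Let $t$ be the number of curls. In \cite{CC}, $\bar t_j$ curls are placed on $L_j$.

A \emph{passage} of a component is an overpass, an underpass or a curl. The arcs between consecutive passages are \emph{segments}. We assume:
\begin{itemize}
\item[(A)] every component has an overpass or a curl, and also has an underpass or two consecutive curls of equal sign.
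\end{itemize}

\noindent\textbf{PROCEDURE A -- the 4-colored graph $\La$.}\footnote{In \cite{CC} the blocks of this graph are specified by figures. The verbal description given here was reconstructed from the properties stated in the text of \cite{CC} and from Burke's implementation \cite{Bu}. All proofs refer to this description.}
Travel along each component. Give each passage four vertices: $x_L,x_R$ just before it, on the left and on the right, and $y_L,y_R$ just after it.
\begin{enumerate}
\item Along each side of each segment put a 1-edge.
\item In each corner of a crossing, join the two vertices lying there by a 2-edge.
\item Within each passage put the following edges.
\begin{center}
\begin{tabular}{l|c|c}
 & $x_Lx_R$ and $y_Ly_R$ & $x_Ly_L$ and $x_Ry_R$\\ \hline
overpass & color 3 & color 0\\
underpass & none & color 3\\
curl & color 3 & color 2
\end{tabular}
\end{center}
\item The remaining 0-edges complete two $\{0,3\}$-cycles along each component, its left and right \emph{tracks}. The tracks skip the overpasses. At an underpass, each uses the 3-edge on its own side. At a positive curl, the right track runs through $x_R,x_L$ and the left track through $y_R,y_L$, in this order. At a negative curl, interchange left and right.
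\end{enumerate}
The result has order $8s+4t$ and does not depend on the directions of travel.

\begin{lemma}\label{heegaard}
$\La$ is a Heegaard diagram of $M^3(L,c)=\partial M^4(L,c)$ of genus $s+1$.
\end{lemma}

\begin{proof}
Let $V\supset L$ be a regular neighbourhood in $\Sp^3$ of the projection, and let $\Sigma=\partial V$, a surface of genus $s+1$. Draw the 1- and 2-edges on $\Sigma\cap\Sp^2$, the 0-edges on the upper half of $\Sigma$, and the 3-edges on the lower half. The two tracks then run side by side on top of their strand. At an underpass they dip below the other strand. At a curl they wind together once around the tube, right-handedly if the curl is positive.

The $\{2,3\}$-faces are squares. Every other face is a strip running along one component:
\begin{itemize}
\item a $\{1,3\}$-strip lies underneath it, and ends at overpasses and curls;
\item a $\{0,2\}$-strip lies between the tracks, and ends at underpasses and curls;
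\item a $\{0,1\}$-strip lies beside the tracks, and cannot pass an underpass or two consecutive curls of equal sign.
\end{itemize}
By (A) no strip closes up, so all faces are discs.

The $\{1,2\}$-cycles bound the regions of the diagram, which cut the exterior of $V$ into two balls. The $\{0,3\}$-square of an overpass bounds a saddle-shaped disc in $V$ that separates the two strands. These discs cut $V$ into a tubular neighbourhood of $L$, on which the tracks are parallel longitudes with the prescribed framings. After the surgery, the tracks therefore bound discs that cut each solid torus into two balls.
\end{proof}

\begin{defn}
Let $Q=P_0P_1P_2P_3$ be a cycle in a gem of a closed 3-manifold, with $P_iP_{i+1}$ of color $i$ for $i\in\mathbb Z_4$. Let $P_4$ and $P_5$ be the 1-neighbours of $P_3$ and $P_0$. We call $Q$ a \emph{quadricolor} if, for each $c\in\{0,2,3\}$, the 1-edges $P_1P_2$, $P_3P_4$, $P_5P_0$ lie on exactly two $\{1,c\}$-cycles. We regard $Q$ as a knot, framed by the Heegaard surface $F$.
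\end{defn}

A \emph{base curl} of $L_j$ is a curl immediately preceded, in a chosen direction of travel, by an underpass or by a curl of the same sign. If it is positive, let $P_0,P_2,P_3$ be its vertices $y_R,x_L,y_L$, and let $P_1$ be the vertex $y_L$ of the preceding passage. If it is negative, interchange left and right. This defines a cycle $Q_j$, for which $P_4,P_5$ are the $x$-vertices of the next passage.

\medskip\noindent\textbf{PROCEDURE B -- the 5-colored graph $\G(L,c)$.}
Suppose that every component has a base curl, and also a second curl or an overpass. Choose one base curl on each component, and add to $\La$ the 4-edges $P_0P_1$, $P_2P_3$, $P_4P_5$ for each of them. Let all other 4-edges be parallel to 1-edges.

\begin{thm}\label{framed}
\begin{itemize}
\item[(i)] $\G(L,c)$ is a gem of $M^4(L,c)$, of order $8s+4t$ and regular genus at most $s+l+1$.
\item[(ii)] If $L$ has bridge number $b$, then $M^4(L,c)$ has a gem of regular genus at most $b+l$ whose $\hat4$-residue has regular genus at most $b$.
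\end{itemize}
\end{thm}

The proof occupies the next section. The inequality $b\le m_\alpha$, proved now, turns (ii) into the two estimates of \cite[Theorem 7(ii)]{CC}, although our gem is built on a different diagram.

\begin{proof}[Proof of Theorem \ref{bound1}]
By Theorem \ref{framed}(ii) it suffices to show that $b\le m_\alpha$. Untwist each crossing at which an $\alpha$-region meets itself; this does not change $m_\alpha$. The $\alpha$-regions and the crossings are now the vertices and edges of a loopless plane graph. Such a graph can be redrawn, with the same embedding in $\Sp^2$, so that its vertices are disjoint vertical bars and its edges are disjoint horizontal segments (add edges to make it 2-connected and apply \cite{RT,TT}). So $L$ bounds a surface made of $m_\alpha$ thin vertical discs and some horizontal half-twisted bands. Each band contributes a crossing of two monotone strands. Hence the height function has only $m_\alpha$ maxima on $L$.
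\end{proof}

\section{Proof of Theorem \ref{framed}}

We first show that permuting edges attaches a ball. We then recognize the ball as a 2-handle in the case of a quadricolor.

Let $\G$ have $n+1\in\{4,5\}$ colors, including $\{a,a'\}=\{1,4\}$. Take $a$-edges $p_1q_1,\dots,p_rq_r$ lying on $r$ different $\{1,4\}$-cycles, with all $p_i$ in one bipartition class. Replace them by the $a$-edges $p_iq_{i+1}$, $i\in\mathbb Z_r$, and call the result $\G^+$.

The old edges correspond to $(n-2)$-simplices of $K(\G_{\hat a'})$; let $C$ be their union. They also correspond to $(n-1)$-simplices of $K(\G)$; let $Z$ be the part of their union in $X(\G)$. Thus $Z$ is the mapping cylinder of the natural map $C\to K(\G)$, which pushes $C$ from the level $z_{a'}=2/3$ to the level $z_{a'}=0$. Define $C^+$ and $Z^+$ in the same way from the new edges. The letter $N$ denotes regular neighbourhoods, taken in $\partial X$ for $C,C^+$ and in $X$ for $Z,Z^+$.

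\begin{lemma}\label{ball}
Suppose that $X(\G)$ and $X(\G^+)$ are manifolds and that $C\to K(\G)$ is injective. Then $X(\G^+)$ is obtained from $X(\G)$ by attaching the $n$-ball $B=N(Z^+)$ along $N(C)$. The rest of $\partial B$ is $N(C^+)$.
\end{lemma}

\begin{proof}
A residue that contains none of the altered edges is the same in both graphs. So $X(\G)\setminus Z=X(\G^+)\setminus Z^+$, and derived neighbourhoods of $Z$ and $Z^+$ have the same closed complement $Y$.

By injectivity $Z\cong C\times I$, which collapses to $C\subset\partial X(\G)$. By uniqueness of regular neighbourhoods, $N(Z)$ is a collar $N(C)\times I$. Hence $Y\cong X(\G)$, by a homeomorphism that is the identity away from $N(Z)$ and takes the frontier of $Y$ to $N(C)$.

In $\G^+$ the $r$ cycles have merged into one. So $Z^+$ is the mapping cylinder of a simplicial map from $C^+$ onto a single simplex. It is therefore collapsible, and $N(Z^+)$ is a ball.
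\end{proof}

To \emph{exchange} a quadricolor is to replace the 1-edges $P_1P_2$, $P_3P_4$, $P_5P_0$ by the 1-edges $P_0P_1$, $P_2P_3$, $P_4P_5$. This is an even permutation of their ends, so it preserves the parity of $g_{1c}$. The new edges therefore again lie on exactly two $\{1,c\}$-cycles, for $c=0,2,3$. The edge that is alone on its cycle is the following.
\begin{center}
\begin{tabular}{l|ccc}
 & $c=0$ & $c=2$ & $c=3$\\ \hline
before & $P_3P_4$ & $P_5P_0$ & $P_1P_2$\\
after & $P_0P_1$ & $P_2P_3$ & $P_4P_5$
\end{tabular}
\end{center}
This has two consequences. First, both before and after the exchange, the three corresponding triangles are glued in a cycle along one side of each type. So they form a M\"obius band. Second, for distinct $i,j\in\{0,2,3\}$, the three edges lie in a single $\{1,i,j\}$-residue, whose Euler characteristic does not change. So the new 4-colored graph is still a gem of a closed 3-manifold.

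\begin{prop}\label{quad}
Let $\G$ be a 5-colored graph, and let $Q$ be a quadricolor of $\G_{\hat4}$ such that $P_0P_1$ and $P_2P_3$ are also 4-edges. Let $\G'$ be obtained by exchanging $Q$. Suppose that $\G'$ is good, and that $P_3$ and $P_4$ lie in different $\{1,3,4\}$-residues of $\G'$.

Then $\G$ is good and $\rho(\G)=\rho(\G')+1$. Moreover, $X(\G)$ is obtained from $|\G_{\hat4}|\times I$ by attaching a 2-handle along the framed knot $Q$, and then gluing on $X(\G')$ along $|\G'_{\hat4}|$. Any quadricolor disjoint from $P_0,\dots,P_5$ is carried to itself, with its framing.
\end{prop}

\begin{proof}
Let $C'\subset|\G'_{\hat4}|$ and $C\subset|\G_{\hat4}|$ be the two M\"obius bands. The three new 1-edges lie on different $\{1,4\}$-cycles of $\G'$. Returning to $\G$ lowers $g_{14}$ by two and preserves the other $g_{ij}$, which gives the value of $\rho$.

For each $c\in\{0,2,3\}$ these edges lie in exactly two $\{1,c,4\}$-residues of $\G'$. For $c=3$ this is the hypothesis. For $c=0$ and $c=2$, the pairs $\{P_0,P_1\}$ and $\{P_2,P_3\}$ respectively are entire residues. Hence $C'\to K(\G')$ is injective.

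\emph{Goodness.} In $\G$ the two $\{1,c,4\}$-residues become one, of Euler characteristic $2+2-2$. So every $\hat c$-residue of $\G$ represents a closed 3-manifold. Apply Lemma \ref{ball}, with $n=3$, to the one that has changed. The relevant subcomplex is the link of a vertex in $C'$, which is an arc. So a 3-ball is attached along a disc, and the residue still represents $\Sp^3$.

\emph{The handle.} By Lemma \ref{ball} with $n=4$, we have $X(\G)=X(\G')\cup B$, where $\partial B$ is the union of the solid tori $N(C')$ and $N(C)$. So $B$ is a 2-handle. Its belt circle is a core of $C$, for example the circle $\lambda$ formed by the two 1-simplices of $C$ labeled $\{0,3\}$. Seen from $|\G_{\hat4}|$, the handle is attached along $\lambda$, and its framing is the parallel that has linking number zero with $\lambda$ in $\partial B$.

\emph{The framing.} For $0\le r\le1/2$, let $U_r$ be the set of points of $X(\G)$ that lie in the four simplices $P_0,\dots,P_3$ and satisfy $z_1+z_2=r(1-z_4)$. For $r>0$ it meets $|\G_{\hat4}|$ in a ring of four squares; let $Q^r$ be the central curve of this ring. These curves sweep out an annulus from $Q^0=\lambda$ to $Q^{1/2}=Q$.

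Each $Q^r$ is null-homotopic in $U_r$. To see this, push it to the level $z_4=0$. There the 4-edges $P_0P_1$ and $P_2P_3$ identify the four squares in pairs. The curve now runs in two squares glued along their adjacent sides $z_1=0$ and $z_3=0$, that is, in the image of a disc. For $r=0$ it runs in a single 1-simplex.

The set $U_0$ lies in the mapping cylinder of which $B$ is a neighbourhood, so $U_r\subset B$ for small $r>0$. As $U_0$ and $U_r$ are disjoint, $\lambda$ and $Q^r$ have linking number zero in $\partial B$. The annulus therefore gives the framing. Sliding along it takes $\lambda$ to $Q$ with the framing normal to $F$, which is the framing induced by $F$.

Finally, a quadricolor disjoint from $P_0,\dots,P_5$ misses both $N(C)$ and the annulus, so it is unaffected.
\end{proof}

\begin{lemma}\label{meridian}
Suppose that $L_j$ has, besides its base curl, a second curl or an overpass. Then $Q_j$ is a quadricolor of $\La$, and it remains one when other $Q_i$ are exchanged. In $M^3(L,c)$ it is a 0-framed meridian of $L_j$.
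\end{lemma}

\begin{proof}
For each $c\in\{0,2,3\}$, the $c$-edge of $Q_j$ joins two of the three 1-edges. We must show that the third lies on another $\{1,c\}$-cycle.

For $c=0$, each of $P_1,P_3$ is the rear end of a $\{0,1\}$-strip, and a strip has only one rear end. For $c=3$, the $\{1,3\}$-strips before and after the base curl are different, by hypothesis. Exchanges on other components do not touch these strips. For $c=2$, take the chess-board coloration of the projection of $L_j$ alone. The vertices $P_0$ and $P_3$ get different colors, while no 1- or 2-edge crosses $L_j$, even after exchanges on other components.

The cycle $Q_j$ crosses the top of the tube around $L_j$, follows one side, and returns underneath. So it bounds a meridian disc of $V$, and a parallel copy on $\Sigma$ bounds a disjoint one.
\end{proof}

We shall use the standard description of a handlebody turned upside down \cite[Section 5.5]{GS}:
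\begin{itemize}
\item[(D)] $M=M^4(L^{(m)},d)$ is obtained from $\partial M\times I$ by attaching 2-handles along 0-framed meridians of the framed components, and filling the resulting boundary $\#_m(\Sp^1\times\Sp^2)$ with $\natural_m(\Sp^1\times\mathbb D^3)$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{framed}]
(i) Exchanging all the $Q_j$ turns $\G=\G(L,c)$ into a double, with $\rho=s+1$. Undo the exchanges one at a time. Proposition \ref{quad} applies each time: while $Q_j$ is exchanged, the 4-edges along $L_j$ are parallel to the 1-edges, and $P_3,P_4$ lie on different $\{1,3\}$-cycles. Thus $\rho(\G)=s+l+1$, and $X(\G)$ is $M^3(L,c)\times I$ with 2-handles attached along the 0-framed meridians. By (D), the boundary component $|\G_{\hat1}|$ is $\Sp^3$, and coning it off gives $M^4(L,c)$.

(ii) Take a connected plat diagram with $b$ caps and with its $s$ crossings at distinct heights. On one cap of each component put three consecutive positive curls, and take the middle one as base curl. Adjust the framings by further curls.

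Apart from the outer region and the $b$ regions under the caps, there are $s+1-b$ regions $R$. Each has a crossing as its highest point. The $\{1,2\}$-cycle $\alpha_R$ of $R$ meets the $\{0,3\}$-square $\beta_R$ of that crossing exactly once, and it misses all higher squares.

We may therefore destabilize along the pairs $(\alpha_R,\beta_R)$, from the lowest upwards. Each step replaces a punctured torus around $\alpha_R\cup\beta_R$ by a disc, in which the curves that crossed $\alpha_R$ and those that crossed $\beta_R$ are reconnected as a grid. This is the cancellation of a generalized dipole \cite{FG82}, and it yields again a Heegaard diagram in the sense of Section \ref{prelim}. The final diagram has genus $b$.

The $Q_j$ are untouched, and so are the $\{0,1\}$-cycle through $P_1$ and the $\{1,3\}$-cycle through $P_3$, which are squares within the three curls. The $\{1,2\}$-cycles met by $Q_j$ are the outer one and that of its own cap, and no other $Q_i$ meets the latter. So the conclusions of Lemma \ref{meridian} persist. After the exchange, $\{P_4,P_5\}$ is an entire $\{1,3,4\}$-residue. The argument of (i) now applies, with $b$ in place of $s+1$.
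\end{proof}

\section{From dotted links to gems}

Let $(L^{(m)},d)$ be a Kirby diagram as in the Introduction. Suppose that each dotted component has both overpasses and underpasses, and no curls, and that each framed component has a chosen base curl. Let $\La$ be given by Procedure A, the dotted components being 0-framed.

On each framed component choose a \emph{walk}. It traverses the base curl and then any number of further passages, but not the passage containing $P_1$. The steps of all the walks are made in some fixed order. (In \cite{CC} the walks are the sequences of highlighted segments, and they are made one after another.) A crossing is \emph{undercut} if its underpass is traversed at a time when its overpass has not been. Let $u$ be the number of undercut crossings.

On each dotted component $L_i$ choose a track, and let $v_iv_i'$ be the 0-edge of that track which skips the overpasses. We require:
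\begin{itemize}
\item[(C1)] $v_i$ and $v_i'$ lie in the same region once the segments adjacent to traversed passages are deleted from the diagram;
\item[(C2)] each framed component has a second curl, or an overpass at a crossing that is not undercut.
\end{itemize}
Condition (C1) is the one imposed in \cite{CC}. For (C2) see Remark \ref{sharp}.

If some disjoint 4-edges have been added to a 4-colored graph, its \emph{closure} is obtained by joining the two ends of each maximal $\{1,4\}$-path by a further 4-edge.

\medskip\noindent\textbf{PROCEDURE C -- the 5-colored graph $\G(L^{(m)},d)$.}
Add 4-edges to $\La$ in the following order.
\begin{itemize}
\item[(a)] At each base curl add $P_0P_1$ and $P_2P_3$.
\item[(b)] At each further passage of the walks add $x_Lx_R$ and then $y_Ly_R$, with two modifications at an undercut crossing. At its underpass, between these two additions, add edges parallel to the two 0-edges of the overpass, the nearer one first. At its overpass add nothing.
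\item[(c)] On each dotted component add edges parallel to all 0-edges of the chosen track, ending with $v_iv_i'$.
\item[(d)] Take the closure.
\end{itemize}
This is Procedure C of \cite{CC}, rearranged. There, $P_4P_5$ and the edge at the far end of the last highlighted segment are listed explicitly, while the edges of (c) other than $v_iv_i'$ are left to the closure.

\medskip
Beyond the previous section we need only one fact: once the quadricolors have been exchanged, these edges attach nothing but 3-handles. In a sequence of added 4-edges, say that an edge \emph{closes} the color $c$ if it completes a $\{c,4\}$-cycle whose other 4-edges all come earlier.

\begin{prop}\label{switch}
Add disjoint 4-edges $e_1,e_2,\dots$ to a gem of a closed 3-manifold. Suppose that each of them closes either the color $1$ or two of the colors $0,2,3$. Let $\G_r$ be the closure after $r$ additions, so that $\G_0$ is the double.
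\begin{itemize}
\item[(i)] Every $\G_r$ is good.
\item[(ii)] Either $X(\G_r)\cong X(\G_{r-1})$, or $X(\G_r)$ is $X(\G_{r-1})$ with a 3-handle attached to $|(\G_{r-1})_{\hat1}|$. The second case occurs if $e_r$ is not a 4-edge of $\G_{r-1}$ and, for each $c\in\{0,2,3\}$, its ends lie in the same $\{1,c,4\}$-residue of $\G_{r-1}$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $R$ be a $\hat c$-residue of $\G_r$, with $c\in\{0,2,3\}$. Let $T\subset K(R)$ be the connected 2-complex spanned by the vertices not labeled $4$. Its triangles correspond to the 4-edges of $R$, and its 1-simplices to the bicolored cycles through them.

List the 4-edges in order, ending with those of the closure, which close the color $1$. Each of them closes some color other than $c$. So each triangle has a free side once the earlier ones are removed, and $T$ collapses to a graph.

The rest of $|R|$ consists of $q\ge1$ open 3-balls, one for each vertex labeled $4$. Hence $\chi(|R|)=\chi(T)-q\le0$. On the other hand, $|R|$ is a closed 3-manifold away from its vertices $v$, so
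$$\chi(|R|)=\sum_v\Big(1-\tfrac12\chi(\operatorname{lk}v)\Big)\ge0 .$$
It follows that all links are spheres, that $q=1$, and that $T$ collapses to a tree. So $|R|$ is a manifold and a union of two balls, that is, $\Sp^3$.

(ii) If $e_r$ is a 4-edge of $\G_{r-1}$, as happens when it closes $1$, then $\G_r=\G_{r-1}$. Otherwise $\G_r$ arises by permuting the ends of two closure edges $f,f'$, which lie on different $\{1,4\}$-cycles. We apply Lemma \ref{ball} with $a=4$. The two triangles of $C$ share two sides, since $e_r$ closes two of the colors $0,2,3$. Let $c$ be the third color.

If $f,f'$ lie on the same $\{c,4\}$-cycle, then $C$ is a 2-sphere and embeds in $K(\G_{r-1})$. A ball attached along $N(C)=\Sp^2\times I$ is a 3-handle.

If they do not, then they lie in different $\{1,c,4\}$-residues. Otherwise their residue would lose two bicolored cycles and have Euler characteristic $0$ in $\G_r$, contrary to (i). So $C$ is a disc and embeds in $K(\G_{r-1})$. Attaching a ball along the 3-ball $N(C)$ changes nothing.
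\end{proof}

\begin{thm}\label{main}
$\G(L^{(m)},d)$ is a gem of $M^4(L^{(m)},d)$, of order $8s+4t$ and regular genus at most $s+(l-m)+u+1$. With $\bar t_j$ curls on each framed component $L_j$, its order is $8s+4\sum_{j>m}\bar t_j$.
\end{thm}

\begin{proof}
Write $\G=\G(L^{(m)},d)$. Let $\La^*$ and $\G^*$ be obtained from $\La$ and $\G$ by exchanging all the $Q_j$, which is possible by Lemma \ref{meridian}. Each exchange replaces the $\{1,4\}$-path $P_4P_3P_2P_1P_0P_5$ by the 1-edge $P_4P_5$. So $\G^*$ is the closure of $\La^*$ with the edges (a)--(c).

\smallskip\noindent\emph{Step 1: $X(\G^*)$ is $|\La^*|\times I$ with 3-handles attached.}
We check the hypothesis of Proposition \ref{switch} in $\La^*$.
\begin{center}
\begin{tabular}{l|c}
added edge & closes\\ \hline
$P_0P_1$, $P_2P_3$, and the edges of (c) other than $v_iv_i'$ & 1\\
$x_Lx_R$ & 1\\
$y_Ly_R$ at an overpass & 0, 3\\
$y_Ly_R$ at a curl or an underpass & 2, 3\\
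first parallel edge at an undercut crossing & 0, 2\\
second parallel edge at an undercut crossing & 0, 3\\
$v_iv_i'$ & 0, 3
\end{tabular}
\end{center}
For $x_Lx_R$, follow the two 1-edges backwards, through any undercut overpasses, to the previous edge $y_Ly_R$ or to the 1-edge $P_4P_5$. For $y_Ly_R$ at an underpass, the $\{2,4\}$-cycle uses the second parallel edge if the crossing is undercut, and the other three 4-edges of the crossing if it is not. For $v_iv_i'$, the $\{3,4\}$-cycle follows the track. All the remaining cycles are bigons, or squares within one crossing or curl.

Each addition that changes the closure lowers $g_{14}$ by one and changes $g_{34}$ by one. It raises $g_{34}$ if the edge closes $3$. By \eqref{genus}, only the first parallel edge at an undercut crossing can raise $\rho$, and only by one. So $\rho(\G^*)\le s+1+u$.

\smallskip\noindent\emph{Step 2: the 2-handles.}
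While $Q_j$ is exchanged, $P_3$ and $P_4$ lie in different $\{1,3,4\}$-residues. To see this we may ignore the closure edges, whose ends are already connected. The other edges of colors $1,3,4$ stay within their own component of $L$. None runs along the segment that follows the base curl. None joins an $x$-vertex to a $y$-vertex within the passage provided by (C2). These two gaps separate $P_3$ from $P_4$.

We can therefore undo the exchanges one at a time by Proposition \ref{quad}. This gives $\rho(\G)\le s+(l-m)+u+1$. With Lemmas \ref{heegaard} and \ref{meridian}, it also shows that $X(\G)$ consists of the collar and the 2-handles of (D), followed by $X(\G^*)$. In particular $|\La^*|\cong\#_m(\Sp^1\times\Sp^2)$.

\smallskip\noindent\emph{Step 3: each dotted component contributes a 3-handle with non-separating attaching sphere.}
Let $vv'$ and $ww'$ be the 0-edges that skip the overpasses on the two tracks of $L_i$, with $v$ and $w$ at the same end. Consider the first addition after which one of these pairs, say $v,v'$, is joined by a 4-edge of the closure. It permutes the ends of the closure edges at $v$ and $v'$.

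The vertices $v,v'$ are joined by a 0-edge, and by a $\{1,3\}$-path along the underpasses. They also lie in the same $\{1,2,4\}$-residue before the addition. There are two cases.
\begin{itemize}
\item If all overpasses of $L_i$ are undercut, the added edge is the first parallel edge at the last one to be undercut, and it closes $2$.
\item Otherwise the added edge is $v_iv_i'$, and we use (C1). The vertices in one region, other than the $P_2$ and $P_3$, lie on one $\{1,2\}$-cycle of $\La^*$. The regions on the two sides of a deleted segment are connected by a $\{1,4\}$-path, as in Step 1.
\end{itemize}
By Proposition \ref{switch}(ii), a 3-handle is attached.

Let $o$ be the former 4-neighbour of $v$, a vertex of an overpass. The 4-neighbour of $w$ is 3-adjacent to $o$, and a path of colors $2,0,2$ leads from $v$ to $w$. So the two new 4-edges, at $v$ and at $o$, lie in the same $\hat1$-residue. Hence the attaching sphere does not separate.

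\smallskip\noindent\emph{Step 4: conclusion.}
The manifold $|\G_{\hat1}|=|\G^*_{\hat1}|$ arises from $\#_m(\Sp^1\times\Sp^2)$ by surgeries on 2-spheres, at least $m$ of them non-separating. By uniqueness of prime decompositions, it is a union of 3-spheres. So the cones at the vertices labeled $1$ are 4-handles. Together with $X(\G^*)$ they form, upside down, a handlebody $\natural_m(\Sp^1\times\mathbb D^3)$ with boundary $|\La^*|$.

By Laudenbach and Po\'enaru \cite{LP}, every self-homeomorphism of the boundary of this handlebody extends over it. So the way it is glued in does not matter. By (D), $|\G|$ is $M^4(L^{(m)},d)$ with its boundary coned off.
\end{proof}

\begin{rem}\label{sharp}
Condition (C2) is necessary. Suppose that it fails for $L_j$. After the exchange, $P_3$ and $P_4$ lie in one $\{1,3,4\}$-residue, because underpasses are crossed by 3-edges and undercut overpasses by 4-edges. Undoing the exchange lowers $g_{14}$ by two. It preserves $g_{13}$ by parity, since the three edges lie on at most two $\{1,3\}$-cycles both before and after. The residue thus acquires Euler characteristic at most $0$, and $\G$ is not a gem. The same argument applies to the requirement of a second curl or an overpass in Procedure B. Condition (C2) is automatic for a component with at least two curls.
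\end{rem}

For the last proof, recall that a \emph{dipole} consists of two adjacent vertices lying in different residues of the colors that do not join them. If one of these residues is a sphere, deleting the two vertices and welding the hanging edges preserves $|\G|$ \cite{G87}.

\begin{proof}[Proof of Theorem \ref{bound2}]
Suppose first that every component has both overpasses and underpasses. On each framed $L_j$, put the $\bar t_j$ curls on a segment leading from an underpass to an overpass, and take the first as base curl. Let every walk begin by traversing its curls and that overpass, so that (C2) holds. Then continue all walks as far as allowed. Every framed segment is now deleted in (C1), so (C1) holds too. Since $u\le\bar s$, Theorem \ref{main} gives the bound for $\mathcal G$.

The gem has $p-1=4s+2t-1$. There are $s-\bar s-m$ segments between consecutive underpasses of dotted components, and each carries two dipoles of colors $\{0,1,4\}$. These link distinct $\{2,3\}$-squares in open chains, so all of them can be cancelled. Moreover, only 2-edges join different components of $L$. So there are at least $l$ residues of type $\hat2$, and $l-1$ dipoles of color $2$ can be cancelled. Therefore
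$$k\le 4s+2t-1-2(s-\bar s-m)-(l-1)=2s+2\bar s+2m-l+2t .$$

If some component has only overpasses or only underpasses, it is a split unknot, and we use induction on $l$. Removing it leaves $q\ge1$ connected diagrams and removes at least $2q$ crossings. The manifold is the boundary connected sum of the $q+1$ corresponding pieces, and both invariants are subadditive \cite{CCg}.

A piece without crossings satisfies the genus bound, and exceeds the complexity bound by at most $2$. This follows from Theorem \ref{framed}(i), from $\mathcal G(\Sp^1\times\mathbb D^3)=1$, and from the gems of order eight of $\Sp^1\times\mathbb D^3$, $\Sp^2\times\mathbb D^2$ and $\mathbb{CP}^2$ \cite{CCg,G89}. Summing over the pieces thus adds at most $q$ to the genus bound and at most $2(q+1)$ to the complexity bound. The removed crossings contribute at least $2q$ and $4q$ respectively, which covers both.
\end{proof}

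\end{document}
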